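\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{application}{Application}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Sequential Mechanism Design via\\ Bundle Rounding and Random Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sequential mechanisms that sell several items to additive agents under downward-closed constraints, when an agent's values may be correlated across items. Bhawalkar, Mertzanidis, Mohan and Psomas~\cite{BMMP} round an interim relaxation with two-level contention resolution schemes. They approximate the optimal revenue within $\frac{2e}{e-1}\approx3.16$ for matroid constraints and within $10$ for a knapsack constraint. We give a lossless form of their reduction and improve both ratios. With a matroid on each item and an \emph{arbitrary} downward-closed constraint on each agent, we obtain $\frac{e}{e-1}\approx1.58$ when the seller picks the order of the agents, and $2$ when the order is prescribed. No sequential mechanism has a better ratio on this class. For knapsack we obtain $2.687$, even for arbitrary valuations. This rests on a new contention resolution scheme that visits the agents in a random cyclic rotation and accepts every request with probability above $0.372$. The best previous guarantee we know of is $1/3$, even for offline schemes, and we show that no sequential scheme can exceed $\frac{e-1}{2e-1}\approx0.387$.
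\end{abstract}

\section{Introduction}

A seller has $m$ items and faces $n$ strategic agents with additive values. The values are independent across agents but may be correlated across items, and a downward-closed family specifies which allocations are allowed. The seller must act \emph{sequentially}: she settles the bundle and the payment of one agent before she hears from the next. How much of the optimal revenue can she keep?

Alaei~\cite{Ala} showed that she can keep half of it when the only constraints between agents are supply limits. Bhawalkar, Mertzanidis, Mohan and Psomas~\cite{BMMP} gave a framework for general constraints. It starts from interim rules that are feasible only in expectation, activates each agent--item pair separately, and restores feasibility with a \emph{two-level online contention resolution scheme} (tOCRS). Their main theorem turns an $\alpha$-approximate interim rule and a $(b,c)$-selectable tOCRS into a sequential $\frac{\alpha}{bc}$-approximation. Its leading application is a ratio of $\frac{2e}{e-1}$ when every agent and every item carries a matroid.

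In this paper we identify exactly what a sequential implementation of an interim rule has to lose, and we construct mechanisms that come close to this limit or meet it.

\subsection{Our Contributions}

Table~\ref{tab} lists the resulting ratios. All our mechanisms are sequential, Bayesian incentive compatible (BIC) and Bayesian individually rational (BIR) in the sense of~\cite{BMMP}. The selling mechanisms are also individually rational ex post.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
& & \multicolumn{2}{c}{This paper}\\
Setting & Previous & prescribed order & seller's order\\
\midrule
Matroids on items and on agents & $3.16$~\cite{BMMP} & $2$ & $1.582$\\
Matroids on items, any constraint on agents & & $2$ (tight) & $1.582$ (tight)\\
Unit supply, no constraint on agents & $2$~\cite{Ala} & $2$ & $1.454$\\
Knapsack & $10$~\cite{BMMP} & $3.14$ & $2.687$\\
Multi-choice knapsack; arbitrary valuations & $9$~\cite{BMMP} & $3.14$ & $2.687$\\
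Procurement & $3.14$~\cite{BMMP} & & $1.343$\\
\bottomrule
\end{tabular}
\caption{Approximation ratios of sequential mechanisms.}\label{tab}
\end{table}

\paragraph{Our framework.}
Theorem~\ref{thm:main} characterizes the factors $c$ for which an interim rule, scaled by $c$, can be implemented sequentially. A tOCRS is one way to meet its condition, and we use two others. The first is a \emph{bundle scheme}, in which each agent requests a whole bundle that is feasible for her. The second is a prophet inequality, which avoids the integrality gap of the relaxation. The reduction cannot be improved: on any class of constraints closed under products and renaming, the best revenue guarantee of sequential mechanisms equals the best prophet inequality (Theorem~\ref{thm:exact}).

\paragraph{Our schemes.}
Constraints on a single agent cost a bundle scheme nothing (Theorem~\ref{thm:vh}). This step and Theorem~\ref{thm:main} are short, and they adapt arguments of Alaei~\cite{Ala} and of Cai, Daskalakis and Weinberg~\cite{CDW12,CDW13}.

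Our main technical result concerns a knapsack with independent random sizes whose expectations sum to at most the capacity. In a fixed order, the best acceptance probability that can be promised to every request is $1/(3+e^{-2})\approx0.319$, by Jiang, Ma and Zhang~\cite{JMZ}. Ma, MacRury and Stein~\cite{MMS} reach $1/3$ with a choice of two orders, and report this as the best guarantee known even offline. The upper bound for unrestricted orders was $(1-e^{-2})/2\approx0.432$. For sequential schemes we narrow the interval $[0.333,0.433]$ to $[0.372,0.388]$ (Theorem~\ref{thm:knap} and Proposition~\ref{prop:knaplb}).

We keep the acceptance rule of~\cite{MMS} and an invariant of~\cite{JMZ}. The new ingredient is the order. The agents sit on a cycle, and each is placed last with probability proportional to her chance of being accepted into an empty knapsack. Every agent then finds the knapsack empty with the same probability. It is therefore enough to bound this probability for one agent, and we show that some agent meets a small expected load.

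\paragraph{Applications.}
With the matroid schemes of Lee and Singla~\cite{LS}, we halve the ratio $\frac{2e}{e-1}$ and drop the requirement that the agents' constraints be matroids (Application~\ref{app:mat}). On this larger class the ratio $\frac{e}{e-1}$ is optimal against the true optimal revenue, even if the seller orders the agents adaptively (Theorem~\ref{thm:lb}). Our hard instances use non-matroid constraints on the agents, so the exact ratio remains open when these are matroids. The rotation scheme gives the knapsack rows of Table~\ref{tab} (Application~\ref{app:knap}).

\paragraph{Extensions.}
In procurement, we treat the budget as a single item. The framework then gives a ratio of $1.343$ (Application~\ref{app:proc}).

\paragraph{Roadmap.}
Section~\ref{sec:prelim} fixes the model and states the results we import. Section~\ref{sec:frame} contains the reduction and Section~\ref{sec:schemes} the schemes. Sections~\ref{sec:apps} and~\ref{sec:proc} derive the mechanisms. The appendices discuss related work and prove the impossibility results.

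\section{Preliminaries}\label{sec:prelim}

Agent $i$ has a value vector $v_i\in\mathbb{R}^m_{\ge0}$ and quasi-linear utility, and values a bundle $S$ at $v_i(S)=\sum_{j\in S}v_{i,j}$. The vectors $v_i$ are drawn independently from known distributions of finite support. The feasible allocations form a downward-closed family $\F\subseteq2^{[n]\times[m]}$. We write $\F_i$ for the bundles that agent $i$ may receive when the others receive nothing. The polytopes $P_\F$ and $P_{\F_i}$ are the convex hulls of the corresponding indicator vectors.

\subsection{Mechanism Design Preliminaries}

The \emph{interim form} $(\pi,q)$ of a mechanism records the probability $\pi_{i,j}(r)$ that agent $i$ gets item $j$ when she reports $r$, and her expected payment $q_i(r)$. Both are taken over the other agents' values and all coins of the mechanism. A pair $(\pi,q)$ is \emph{BIC-IR} if, for all $i$, $v_i$ and $r$,
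\[
v_i\cdot\pi_i(v_i)-q_i(v_i)\ \ge\ \max\{0,\ v_i\cdot\pi_i(r)-q_i(r)\}.
\]
Its revenue is $\sum_i\E[q_i(v_i)]$. It is an \emph{$\alpha$-approximation} if this is at least a $1/\alpha$ fraction of the best revenue of any feasible BIC-IR mechanism, sequential or not. A mechanism is \emph{ex-post IR} if a truthful agent never pays more than her value for what she receives.

\begin{definition}[\cite{BMMP}]
An interim allocation $\pi$ is \emph{feasible in expectation} if $\pi_i(v_i)\in P_{\F_i}$ for all $i$ and $v_i$, and $(\E[\pi_{i,j}(v_i)])_{i,j}\in P_\F$.
\end{definition}

The interim form of an optimal mechanism has this property.

A \emph{sequential rule} approaches the agents one at a time and gives each a bundle before it sees the next report. Its output must lie in $\F$. A sequential mechanism fixes the payment at the same moment. We consider three models for the order:
\begin{itemize}
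\item \emph{prescribed}: the order is $1,\dots,n$;
\item \emph{random}: a uniformly random order is drawn and shown to the seller at the start;
\item \emph{chosen}: the seller picks each next agent, possibly adaptively and at random.
\end{itemize}
The third model can simulate the other two. As in~\cite{BMMP}, incentives are evaluated on the interim form. In particular, a randomized order is one of the mechanism's coins, and an agent does not condition on it.

\subsection{Contention Resolution Preliminaries}

Let $\mathcal H\subseteq2^{[n]}$ be downward closed and let $x\in P_{\mathcal H}$. Each element $i$ is active with probability $x_i$, independently. A \emph{$c$-selectable online contention resolution scheme} (OCRS)~\cite{FSZ} learns the activations one at a time and irrevocably selects a set of active elements that lies in $\mathcal H$. It selects each element with probability at least $c$, given that the element is active.

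\begin{fact}[\cite{LS}]\label{fact:ls}
Every matroid has a $\frac12$-selectable OCRS in prescribed order and a $(1-\frac1e)$-selectable OCRS in random order.
\end{fact}

\begin{fact}[\cite{JMZ}]\label{fact:jmz}
Let $s_1,\dots,s_n\in[0,1]$ be independent sizes with $\sum_i\E[s_i]\le1$. In prescribed order, one can accept requests of total size at most $1$ so that each is accepted with probability at least $1/(3+e^{-2})$, conditioned on its size.
\end{fact}

\begin{definition}[Bundle scheme]
A \emph{request process} consists of independent random bundles $R_i\in\F_i$ with $(\Pr[j\in R_i])_{i,j}\in P_\F$. A \emph{bundle scheme} knows their distributions and sees the requests one at a time. On seeing $R_i$ it grants a subset $I_i\subseteq R_i$, and the granted bundles must form an allocation in $\F$. The scheme is \emph{$c$-selectable} if, for every request process, $\Pr[j\in I_i\mid R_i=S]\ge c$ for all $i$, all $S$ in the support of $R_i$, and all $j\in S$.
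\end{definition}

\subsection{Prophet Inequality Preliminaries}

We say that $\F$ has a \emph{$c$-prophet inequality} in an order model if, for all value distributions as above, some sequential rule has expected welfare at least $c$ times the expected maximum welfare. Incentives play no part in this definition.

\begin{fact}\label{fact:pi}
Let $m=1$. If at most one agent may be served, there is a $0.688$-prophet inequality in random order~\cite{CHLT} and a $0.745$-prophet inequality in chosen order~\cite{PT}. If the served agents must be independent in a matroid, there is a $(1-\frac1e+10^{-6})$-prophet inequality in random order~\cite{EH}.
\end{fact}

Only Applications~\ref{app:free} and~\ref{app:proc} use Fact~\ref{fact:pi}.

\section{Mechanisms from Bundle Schemes and Prophet Inequalities}\label{sec:frame}

For weights $w_{i,j}(v_i)$ and an interim allocation $x$, let $\langle w,x\rangle=\sum_{i,j}\E[w_{i,j}(v_i)\,x_{i,j}(v_i)]$. The separation argument in the next proof is the one used for offline mechanisms in~\cite{CDW12,CDW13} and for contention resolution in~\cite{CVZ,LS}. The payment rule follows~\cite{DW}.

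\begin{theorem}\label{thm:main}
Fix an order model, a BIC-IR pair $(\pi,q)$ and $c\in[0,1]$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some sequential, BIC and ex-post IR mechanism has interim form $(c\pi,cq)$.
\item[(b)] Some sequential rule has an interim allocation $x\ge c\pi$.
\item[(c)] For every $w\ge0$, some sequential rule has an interim allocation $x$ with $\langle w,x\rangle\ge c\langle w,\pi\rangle$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (c).

Suppose that (b) fails. There are finitely many deterministic sequential rules, so the interim allocations of all sequential rules form a polytope $X$. The point $c\pi$ lies outside the closed convex set $\{y: y\le x\text{ for some }x\in X\}$. Hence some $w$ satisfies $\langle w,y\rangle<c\langle w,\pi\rangle$ on that set. The set is unbounded below in every coordinate, so $w\ge0$. Thus (c) fails.

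Finally, assume (b). Run the rule, and treat its output as tentative. If it gives item $j$ to agent $i$ on report $r$, deliver the item with probability $c\pi_{i,j}(r)/x_{i,j}(r)$. The rule continues as if every tentative item had been delivered. The outcome is feasible because $\F$ is downward closed, and its interim allocation is $c\pi$. If the agent receives $S$, charge her
\[
\frac{q_i(r)}{r\cdot\pi_i(r)}\;r(S)\quad\text{when } r\cdot\pi_i(r)>0,\qquad\text{and}\qquad c\,q_i(r)\quad\text{otherwise.}
\]
Her expected payment is $cq_i(r)$ in both cases. All interim utilities are therefore multiplied by $c$, which preserves BIC. Since $q_i(r)\le r\cdot\pi_i(r)$, the charge never exceeds $r(S)$. So the mechanism is ex-post IR.
\end{proof}

The construction of~\cite{BMMP} uses a tOCRS to verify condition (b). We verify the conditions in two other ways.

\begin{corollary}\label{cor:frame}
Fix an order model.
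\begin{enumerate}
\item[(i)] Suppose $(\pi,q)$ is BIC-IR, feasible in expectation and an $\alpha$-approximation, and $\F$ has a $c$-selectable bundle scheme. Then there is a sequential, BIC, ex-post IR $\frac\alpha c$-approximation. One may always take $\alpha=1$.
\item[(ii)] If $\F$ has a $c$-prophet inequality, there is a sequential, BIC, ex-post IR $\frac1c$-approximation.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Write each $\pi_i(r)\in P_{\F_i}$ as a lottery over $\F_i$. When agent $i$ reports $r$, draw $R_i$ from this lottery and pass it to the scheme. Truthful reports produce a request process. The scheme sees a report only through the request, so it grants $j$ with probability at least $c\pi_{i,j}(r)$. This is condition (b).

(ii) Let $(\pi,q)$ be the interim form of an optimal mechanism, and let $w\ge0$. Apply the prophet inequality to the independent value vectors $w_i(v_i)$. The optimal mechanism's allocation is feasible and has expected welfare $\langle w,\pi\rangle$ for these values. The expected maximum welfare is at least as large, so (c) holds.
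\end{proof}

Part (ii) has a converse. The \emph{product} of two constraints on the same agents and disjoint item sets requires both to hold. For a class $\mathfrak C$ of constraints, let $\gamma_{\rm pre}$ be the largest $c$ such that every member has a $c$-prophet inequality in prescribed order. Define $\gamma_{\rm rand}$ in the same way for random order.

\begin{theorem}\label{thm:exact}
Let $\mathfrak C$ be closed under products and under renaming the agents. The largest fraction of the optimal revenue that sequential BIC-IR mechanisms can guarantee on $\mathfrak C$ is $\gamma_{\rm pre}$ in prescribed order. It is $\gamma_{\rm rand}$ in random order and also in chosen order.
\end{theorem}

The proof is in Appendix~\ref{apx:exact}.

\subsection{Implementation Considerations}

Exact incentive compatibility requires the delivery coin in Theorem~\ref{thm:main} to have exactly the stated bias. If a bundle scheme is available only through queries, this coin can be produced by the Bernoulli factory for division, as in~\cite{BMMP}, at the price of replacing $c$ by $c-\epsilon$. For knapsack we compute the probabilities exactly (Section~\ref{sec:eff}). Corollary~\ref{cor:frame}(ii) is an existence statement, and we make no claim about its running time.

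\section{Constructing Bundle Schemes}\label{sec:schemes}

Following~\cite{BMMP}, a \emph{Vertical-Horizontal} (VH) constraint is given by downward-closed families $\mathcal G_i\subseteq2^{[m]}$ and $\mathcal H_j\subseteq2^{[n]}$. The bundle of agent $i$ must lie in $\mathcal G_i$, and the set of recipients of item $j$ must lie in $\mathcal H_j$. The tOCRS of~\cite{BMMP} loses one factor for the $\mathcal G_i$ and another for the $\mathcal H_j$. A bundle scheme loses only the second, as Alaei~\cite{Ala} observed for supply limits.

\begin{theorem}\label{thm:vh}
Suppose every $\mathcal H_j$ has a $c$-selectable OCRS in prescribed (resp.\ random) order. Then the VH constraint has a $c$-selectable bundle scheme in that order, for arbitrary $\mathcal G_i$.
\end{theorem}

\begin{proof}
Run one OCRS per item, all on the same order. In the OCRS of item $j$, declare $i$ active when $j\in R_i$, and grant $j$ to $i$ if she is selected. For fixed $j$, the activations are independent and their probabilities lie in $P_{\mathcal H_j}$. The decision on $(i,j)$ depends on $R_i$ only through whether $j\in R_i$. Hence $\Pr[j\in I_i\mid R_i=S]\ge c$ for $j\in S$. The OCRSs enforce the $\mathcal H_j$, and $I_i\subseteq R_i\in\mathcal G_i$.
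\end{proof}

A \emph{knapsack constraint} gives each pair $(i,j)$ a weight $k_{i,j}\ge0$ and bounds the total allocated weight by $K$. We also allow an arbitrary downward-closed $\mathcal G_i$ for each agent. This covers both the Knapsack and the Multi-Choice Knapsack constraints of~\cite{BMMP}; in the latter, each agent gets at most one item. For a request process, the \emph{sizes} $s_i=\frac1K\sum_{j\in R_i}k_{i,j}$ are independent, lie in $[0,1]$, and satisfy $\sum_i\E[s_i]\le1$. We accept or reject each request as a whole.

\begin{theorem}\label{thm:knap}
Let $s_1,\dots,s_n\in[0,1]$ be independent and finitely supported, with $\sum_i\E[s_i]\le1$. There are a number $z>1/2.687>0.372$, a distribution over the cyclic rotations of $1,\dots,n$, and an online acceptance rule, such that the accepted sizes always sum to at most $1$ and
\[
\Pr[i\text{ is accepted}\mid s_i=s]=z\qquad\text{for all $i$ and all $s$ in the support of $s_i$.}
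\]
Hence every knapsack constraint has a $\frac1{2.687}$-selectable bundle scheme in chosen order.
\end{theorem}

Requests of size $0$ can be accepted by a separate coin of bias $z$, so from now on ``accepted'' refers to requests of positive size. We may assume that some size is positive with positive probability. Agent indices are taken modulo $n$. The \emph{load} is the total size accepted so far, and it takes finitely many values.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textbf{The rotation scheme}, with parameters $p_\ell$ and $a_i(y,s)$.
\begin{enumerate}
\item Draw the last agent $\ell$ with probability $p_\ell$, and use the order $\ell+1,\ell+2,\dots,\ell$.
\item If agent $i$ meets load $y$ and has size $s>0$ with $y+s\le1$, accept her with probability $a_i(y,s)$. If $y+s>1$, reject her.
\end{enumerate}}}
\end{center}

The probabilities $a_i(y,s)$ do not depend on the rotation. Let $L_i$ be the load that agent $i$ meets; it is independent of $s_i$. Define
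\[
z_i=\Pr[L_i=0],\quad f_i(s)=\Pr[0<L_i\le1-s],\quad o_i=\sum_{s>0}\Pr[s_i=s]\,a_i(0,s),\quad\Lambda=\sum_io_i .
\]
Thus $o_i$ is the probability that $i$ is accepted if she meets an empty knapsack. The first lemma chooses the parameters. As in~\cite{MMS}, an empty knapsack is used only when the nonempty ones do not suffice.

\begin{lemma}\label{lem:fix}
There are parameters for which $\Lambda>0$, $p_\ell=o_\ell/\Lambda$ for all $\ell$, every $z_i$ equals
\begin{equation}\label{eq:z}
z=\frac{1-\prod_\ell(1-o_\ell)}{\Lambda},
\end{equation}
and
\begin{equation}\label{eq:a}
a_i(0,s)=\Big(1-\frac{f_i(s)}z\Big)^+,\qquad a_i(y,s)=\frac z{\max\{z,f_i(s)\}}\quad\text{for }0<y\le1-s .
\end{equation}
With these parameters, every request is accepted with probability exactly $z$, given its size.
\end{lemma}

\begin{proof}
The parameters $(a,p)$ range over the product of a cube and a simplex, and $z_i$, $f_i(s)$ and $o_i$ are polynomials in them. Put $\hat z_i=\max\{z_i,1/n\}$. Define $a'_i$ by the right-hand sides of~\eqref{eq:a} with $\hat z_i$ in place of $z$, and let $p'_\ell=(p_\ell+o_\ell)/(1+\Lambda)$. The map $(a,p)\mapsto(a',p')$ is continuous, so it has a fixed point by Brouwer's theorem.

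Consider a fixed point. If $\Lambda=0$, then all loads are $0$. This gives $f_i(s)=0$ and $a_i(0,s)=1$ for all $i$ and $s$, which contradicts $\Lambda=0$. So $\Lambda>0$, and $p'=p$ gives $p_\ell=o_\ell/\Lambda$.

Fix $i$. If the last agent is $i-t$, where $1\le t\le n$, then the agents before $i$ are $i-t+1,\dots,i-1$. Therefore
\begin{equation}\label{eq:beta}
z_i=\frac1\Lambda\sum_{t=1}^n\beta_t,\qquad\text{where}\quad\beta_t=o_{i-t}\prod_{u=1}^{t-1}(1-o_{i-u}).
\end{equation}
The sum telescopes to $1-\prod_\ell(1-o_\ell)$, so $z_i=z$. This numerator is at least $\max_\ell o_\ell\ge\Lambda/n$. Hence $\hat z_i=z$ and~\eqref{eq:a} holds. A request of size $s$ is accepted with probability $(z-f_i(s))^++f_i(s)\,z/\max\{z,f_i(s)\}=z$.
\end{proof}

We fix these parameters. By~\eqref{eq:z}, $z$ is large when $\Lambda$ is small. The next lemma will handle large $\Lambda$.

\begin{lemma}\label{lem:load}
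Some agent $j$ has $\E[L_j]\le(1-z)/\Lambda$.
\end{lemma}

\begin{proof}
Give agent $j$ the weight $\omega_j=o_{j-1}/\Lambda$. These weights sum to $1$. Let $\Omega_i$ be the total weight of the agents who come strictly after $i$ in the order. In every run,
\begin{equation}\label{eq:swap}
\sum_j\omega_jL_j=\sum_is_i\,\mathbf 1[i\text{ is accepted}]\;\Omega_i .
\end{equation}
Fix $i$ and a size $s>0$. When the last agent is $i-t$, we have $\Omega_i=r_t$, where $r_t=\frac1\Lambda\sum_{u=t+1}^no_{i-u}$. The sequence $r_t$ is nonincreasing. The numbers $\beta_t$ of~\eqref{eq:beta} sum to $z\Lambda$, and
\[
\sum_{t=1}^n\beta_tr_t=\frac1\Lambda\sum_{u=1}^no_{i-u}\sum_{t<u}\beta_t=\frac1\Lambda\sum_{u=1}^n(o_{i-u}-\beta_u)=1-z .
\]
So the average of $r_t$ with weights $\beta_t$ is $\bar r=(1-z)/(z\Lambda)$.

For $0\le k<n$, let $E_k$ be the event that $i$ is accepted and that the first accepted agent is $i-k$. These events partition the event that $i$ is accepted. The event $E_k$ requires the last agent to be $i-t$ for some $t>k$, and for such $t$,
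\[
\Pr[\text{$i-t$ is last},\ E_k\mid s_i=s]=\frac{h_k}\Lambda\;o_{i-t}\prod_{u=k+1}^{t-1}(1-o_{i-u}).
\]
Here $h_k$ is the probability that both $i-k$ and $i$ are accepted when the agents $i-k,\dots,i$ are run from an empty knapsack with $s_i=s$. It does not depend on $t$, because the acceptance rule ignores the rotation.

We claim that $\E[\Omega_i\mid E_k,\,s_i=s]\le\bar r$ whenever the conditioning event has positive probability. Suppose first that $\prod_{u=1}^k(1-o_{i-u})>0$. Then the displayed probabilities are proportional to $\beta_t$ on $t>k$. Restricting a weighted average of a nonincreasing sequence to a tail cannot increase it, so the claim holds. If the product is $0$, then $\beta_t=0$ for all $t>k$. In that case $\bar r\ge r_k\ge r_t$ for all $t>k$, and the claim holds again.

Take expectations in~\eqref{eq:swap}. By the claim and Lemma~\ref{lem:fix},
\[
\sum_j\omega_j\E[L_j]\le z\,\bar r\sum_i\E[s_i]\le\frac{1-z}\Lambda .\qedhere
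\]
\end{proof}

A small expected load implies a large $z$ only if small positive loads are rare. This is the purpose of the invariant of~\cite{JMZ}. We reprove it, because here the load is averaged over rotations and there is no first agent from which to start an induction.

\begin{lemma}\label{lem:inv}
Let $0<b<\frac12$, and put $\phi_i=\frac1z\Pr[0<L_i\le b]$ and $\psi_i=\frac1z\Pr[b<L_i\le1-b]$. Then $\phi_i\le e^{-\psi_i}$ for every $i$.
\end{lemma}

\begin{proof}
If $a_i(0,s)=0$ for all $i$ and all $s\le b$, then no load lies in $(0,b]$ and there is nothing to prove. Otherwise some agent $i$ has a size $s\le b$ with $f_i(s)<z$. For this agent, $\phi_i+\psi_i\le f_i(s)/z<1$, so $\phi_i\le1-\psi_i\le e^{-\psi_i}$. It remains to show that the inequality passes from any $i$ to $i+1$.

Write $(\phi,\psi)=(\phi_i,\psi_i)$ and assume $\phi\le e^{-\psi}$. Let $(\phi^s,\psi^s)$ be the same two quantities for the load just after $i$ is served, conditioned on $s_i=s$. We show that
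\begin{equation}\label{eq:tan}
e^\psi\phi^s+\psi^s=(e^\psi-1)\phi^s+(\phi^s+\psi^s)\le1+\psi .
\end{equation}

\emph{Case 1: $s=0$, or $s>1-b$, or $a_i(0,s)=0$.} No probability moves from load $0$ into $(0,1-b]$, and loads never decrease. So $\phi^s\le\phi$ and $\phi^s+\psi^s\le\phi+\psi$. The left side of~\eqref{eq:tan} is at most $e^\psi\phi+\psi\le1+\psi$.

In the other two cases $f_i(s)<z$. By~\eqref{eq:a}, the request is accepted at every positive load where it fits, and probability $z-f_i(s)$ moves from load $0$ to load $s$.

\emph{Case 2: $0<s\le b$.} Here $f_i(s)\ge z(\phi+\psi)$. So $\phi^s+\psi^s\le1$ and $\phi^s\le1-\psi$. The left side is at most $e^\psi(1-\psi)+\psi\le1+\psi$.

\emph{Case 3: $b<s\le1-b$.} The request fits at every load in $(0,b]$ and lifts it above $b$. So $\phi^s=0$ and $f_i(s)\ge z\phi$. Hence $\psi^s\le\phi+\psi+1-f_i(s)/z\le1+\psi$.

The load $L_{i+1}$ is the load just after $i$ is served, unless $i$ is last, in which case it is $0$. Averaging~\eqref{eq:tan} over $s$ therefore gives $e^\psi\phi_{i+1}+\psi_{i+1}\le1+\psi$. Thus $\phi_{i+1}\le e^{-\psi}(1+\psi-\psi_{i+1})\le e^{-\psi_{i+1}}$.
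\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knap}]
It remains to show that $1/z<2.687$. Let $\lambda=2.456$. If $\Lambda\le\lambda$, then~\eqref{eq:z} and $e^{-\lambda}<0.0858$ give
\[
\frac1z\le\frac\Lambda{1-e^{-\Lambda}}\le\frac\lambda{1-e^{-\lambda}}<2.687 .
\]
Now suppose $\Lambda>\lambda$. Put $N=(1-z)/z$, and let $j$ be the agent from Lemma~\ref{lem:load}. For each $b\in(0,\frac12)$ we have
\[
2\phi_j+\psi_j\le\max\{2,\ N+\tfrac14\}.
\]
Indeed, if $\psi_j\le\frac32$, Lemma~\ref{lem:inv} bounds the left side by $2e^{-\psi_j}+\psi_j$. This convex function is at most $2$ at both $0$ and $\frac32$. If $\psi_j>\frac32$, then $\phi_j<e^{-3/2}<\frac14$, while $\phi_j+\psi_j\le N$.

Since $\Pr[L_j>b]=z(N-\phi_j)$ and $\Pr[L_j>1-b]=z(N-\phi_j-\psi_j)$,
\[
\frac N\lambda\ \ge\ \frac{\E[L_j]}z=\int_0^{1/2}\big(2N-2\phi_j-\psi_j\big)\,db\ \ge\ \min\Big\{N-1,\ \frac N2-\frac18\Big\}.
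\]
So either $N\le\lambda/(\lambda-1)<1.687$, or $N\le\lambda/(4\lambda-8)<1.35$. In both cases $1/z=N+1<2.687$.
\end{proof}

The ratio $2.687$ is within $4.1\%$ of the best possible. The following bound is proved in Appendix~\ref{apx:knap}.

\begin{proposition}\label{prop:knaplb}
Under the hypothesis of Theorem~\ref{thm:knap}, no online rule guarantees an acceptance probability above $\frac{e-1}{2e-1}\approx\frac1{2.582}$ on all inputs, even if it chooses the order adaptively.
\end{proposition}

\subsection{Efficient Implementation Considerations}\label{sec:eff}

The fixed point is needed only for the analysis. A scheme can be found by linear programming.

\begin{proposition}\label{prop:eff}
Given the size distributions as explicit rational lists, one can compute in polynomial time a scheme that accepts each request with probability exactly $1/2.69$, given its size.
\end{proposition}

\begin{proof}
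Round the sizes up to multiples of $1/(1000n)$. They stay in $[0,1]$, and their expectations sum to at most $1.001$. Keep each request with probability $1/1.001$ and apply Theorem~\ref{thm:knap}. This shows that some rule over rotations accepts each rounded request with probability at least $1/(1.001\cdot2.687)>1/2.69$.

Such rules form the feasible region of a linear program of polynomial size. Let $u_{\ell,i,y}$ be the probability that $\ell$ is last and $i$ meets load $y$. Let $g_{\ell,i,y,s}\in[0,u_{\ell,i,y}]$ be the probability that, in addition, $i$ is accepted, given rounded size $s$. It is $0$ unless $0\le y\le1-s$. The constraints are $\sum_\ell u_{\ell,\ell+1,0}=1$, $u_{\ell,\ell+1,y}=0$ for $y>0$, and
\[
u_{\ell,i+1,y}=u_{\ell,i,y}+\sum_s\Pr[s_i=s]\,(g_{\ell,i,y-s,s}-g_{\ell,i,y,s})\quad(i\ne\ell),\qquad\sum_{\ell,y}g_{\ell,i,y,s}\ge\frac1{2.69}.
\]
Given a solution, draw $\ell$ with probability $u_{\ell,\ell+1,0}$ and accept tentatively with probability $g_{\ell,i,y,s}/u_{\ell,i,y}$. The overall tentative acceptance probabilities are known rationals. One more coin reduces each to exactly $1/2.69$, while the load continues to count tentative acceptances.
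\end{proof}

\section{Applications}\label{sec:apps}

Fact~\ref{fact:ls}, Theorem~\ref{thm:vh} and Corollary~\ref{cor:frame}(i) give our first application.

\begin{application}\label{app:mat}
Suppose that the recipients of each item must be independent in a matroid, and that each agent has an arbitrary downward-closed constraint. There is a sequential, BIC, ex-post IR mechanism with ratio $\frac e{e-1}$ in random order, and one with ratio $2$ in prescribed order.
\end{application}

Both ratios are optimal for this class, as we show in Appendix~\ref{apx:lb}.

\begin{theorem}\label{thm:lb}
In the setting of Application~\ref{app:mat}, even when each item can be sold only once, sequential BIC-IR mechanisms cannot guarantee a ratio below $\frac e{e-1}$ in chosen order, or below $2$ in prescribed order.
\end{theorem}

An analysis against the value of the relaxation cannot pass $\frac e{e-1}$ even for one item. If each agent has value $1$ with probability $1/n$ and value $0$ otherwise, the relaxation has revenue $1$, while the maximum welfare is $1-(1-1/n)^n$. Prophet inequalities are not subject to this barrier.

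\begin{application}\label{app:free}
Suppose there are no constraints on individual agents. If each item can be sold once, there is a sequential, BIC, ex-post IR mechanism in random order with ratio $1/0.688<1.454$. With a matroid on each item, there is one with ratio $1/(1-\frac1e+10^{-6})<\frac e{e-1}$.
\end{application}

\begin{proof}
Welfare and feasibility both separate over the items. Run the algorithm of Fact~\ref{fact:pi} for each item on a common random order, and apply Corollary~\ref{cor:frame}(ii).
\end{proof}

\begin{application}\label{app:knap}
Under a knapsack constraint, there is a sequential, BIC, ex-post IR mechanism with ratio $2.687$ in chosen order, and one with ratio $3+e^{-2}$ in prescribed order. The same holds for arbitrary nonnegative valuations with $v_i(\emptyset)=0$.
\end{application}

\begin{proof}
When agent $i$ reports $r$, draw $R_i$ from the distribution of the bundle that an optimal mechanism gives her on report $r$. Do this independently for different agents. The sizes satisfy the hypothesis of Theorem~\ref{thm:knap} and Fact~\ref{fact:jmz}. After discarding acceptances at random if necessary, each request is granted in full with a common probability $c$, and is otherwise refused. Here $c=1/2.687$ or $c=1/(3+e^{-2})$. The expected value of every type for the outcome of every report is thus multiplied by $c$. Use the payments from the proof of Theorem~\ref{thm:main}, with $\E[r(R_i)]$ in place of $r\cdot\pi_i(r)$.
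\end{proof}

The rounding uses only two properties: each requested bundle is feasible, and the expected requested weight is at most $K$. For Multi-Choice Knapsack, the best BIC-IR pair with these properties solves a linear program of polynomial size. Proposition~\ref{prop:eff} then gives an exactly BIC $2.69$-approximation in polynomial time. For additive agents under a plain knapsack with integer weights, the feasible bundles are the paths of the usual dynamic program. The same ratio is then achieved in time polynomial in the input size and $K$.

\section{Extensions to Procurement Auctions}\label{sec:proc}

In the procurement model of~\cite{BMMP}, a buyer has known additive values for the services of $n$ sellers. Seller $i$ has a private additive cost vector $\theta_i$, and these vectors are independent and finitely supported. The only constraint is that the payments are nonnegative and always sum to at most a budget $B$. The buyer maximizes her expected value over BIC and BIR auctions.

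\begin{application}\label{app:proc}
In chosen order, there is a sequential, budget-feasible, BIC and BIR procurement auction with ratio $1/0.745<1.343$.
\end{application}

\begin{proof}
Let $(\pi,q)$ be the interim form of an optimal auction, and let $c=0.745$. Imagine giving a single token to a seller with probability equal to her payment divided by $B$. This is a feasible one-item allocation rule, and its interim allocation is $q/B$.

The equivalence of (b) and (c) in Theorem~\ref{thm:main} does not depend on what the types mean. By Fact~\ref{fact:pi} and the argument of Corollary~\ref{cor:frame}(ii), some sequential rule gives the token to seller $i$ with interim probability at least $c\,q_i(\theta_i)/B$. Withholding the token at random makes this an equality. Pay $B$ to the seller who receives the token. Buy service $j$ from seller $i$ with probability $c\,\pi_{i,j}(\theta_i)$. The buyer's value and all interim utilities are multiplied by $c$.
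\end{proof}

Like the auction of~\cite{BMMP}, this one is individually rational only in the interim sense.

\appendix

\section{Further Related Work}

\paragraph{Sequential mechanisms.}
Prophet inequalities give posted-price mechanisms for single-parameter agents and for unit-demand agents with independent item values~\cite{CHMS,KW}. Yan~\cite{Yan} obtained the ratio $\frac e{e-1}$ for single-parameter agents under a matroid, and Application~\ref{app:mat} reaches the same constant with many items and correlated values. Cai and Zhao~\cite{CZ} give simple sequential mechanisms for independent items. Our mechanisms use lotteries and are not simple in their sense. For welfare, Ehsani et al.~\cite{EHKS} obtain $1-\frac1e$ in random order, both for matroids and for XOS buyers. Bayrak, P{\i}nar and Vohra~\cite{BPV} use interim allocations to derive prophet inequalities, which is the direction opposite to Corollary~\ref{cor:frame}(ii).

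\paragraph{Contention resolution.}
Offline schemes are due to Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ}. Random-order schemes were introduced in~\cite{AW,LS}, and the first of these papers applies them to mechanism design. The quantity in~\eqref{eq:z} is the guarantee of the offline fair contention resolution of Feige and Vondr\'ak~\cite{FV} for one item. Equation~\eqref{eq:beta} shows that a random rotation attains it online.

\section{Missing Proofs from Section~\ref{sec:frame}}\label{apx:exact}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Corollary~\ref{cor:frame}(ii) gives the guarantees. For the converse, fix a constraint in $\mathfrak C$ and value distributions with expected maximum welfare $\OPT>0$. Let $W_\sigma$ be the best expected welfare of a sequential rule in the fixed order $\sigma$.

We form a product of $M$ independent blocks. For prescribed order, each block is a copy of the instance, and we set $W=W_{\rm id}$. For the other two models, each of the $n!$ renamings of the instance is used equally often, and $W$ is the average of $W_\sigma$ over all $\sigma$. This average is the best welfare in random order. For every order the model allows, the best sequential welfares of the blocks sum to $MW$. We show that sequential mechanisms earn at most $MW+o(M)$, while the optimal revenue is at least $M\cdot\OPT-o(M)$. Letting $M\to\infty$ and taking the infimum of $W/\OPT$ proves the theorem. Constants below may depend on the fixed instance.

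\emph{Sequential mechanisms.} By BIR, revenue is at most welfare, and to bound welfare we may assume that the rule is deterministic. First consider a fixed allowed order $\sigma$. Within one block, let $V_t(A)$ be the best expected future welfare after the first $t$ agents have received the allocation $A$. Let $A_t$ be the rule's allocation in this block after $t$ agents, and put
\[
\xi_t=\max_S\big\{v_{\sigma(t)}(S)+V_t(A_{t-1}+S)\big\}-V_{t-1}(A_{t-1}),
\]
where $S$ ranges over the bundles that can feasibly be added for agent $\sigma(t)$. By telescoping, the welfare in the block is at most $V_0(\emptyset)+\sum_t\xi_t$. Given the first $t-1$ reports, the variables $\xi_t$ of different blocks are independent, bounded and of mean zero. So the total welfare is at most $MW+\Xi_\sigma$, where $\E[\Xi_\sigma^2]=O(M)$.

Now take an adaptive rule. For each $\sigma$, consider the fixed-order rule that copies it while its order agrees with $\sigma$ and allocates nothing afterwards. In every run, the adaptive rule coincides with one of these. Its expected welfare is therefore at most $MW+\sum_\sigma\E|\Xi_\sigma|=MW+O(\sqrt M)$.

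\emph{The optimal revenue.} We use the standard device of an entry fee (see, e.g.,~\cite{Yao}). Run the VCG mechanism in every block. The interim utility $u_i(v_i)$ is a sum of $M$ independent bounded terms. Let $\eta_i=(\E[u_i]-M^{2/3})^+$. A report $r$ with $u_i(r)\ge\eta_i$ keeps its VCG outcome and pays $\eta_i$ in addition. Any other report receives nothing and pays nothing, but is still used to compute the outcomes of the other agents. This mechanism is feasible and BIC-IR. By Chebyshev's inequality, an agent is excluded with probability $O(M^{-1/3})$. Payments are $O(M)$, so the revenue is at least $M\cdot\OPT-O(M^{2/3})$.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:schemes}}\label{apx:knap}

\begin{proof}[Proof of Proposition~\ref{prop:knaplb}]
Let $n\ge2$ and $p=1/(n+1)$. Each size is $1$ with probability $p$ and $1/n^2$ otherwise, so $\sum_i\E[s_i]=1$. The agents are identically distributed, so the choice of order does not affect the reward defined next. Award $1/n$ for accepting a small request, and $v=1/(1-(1-p)^n)$ for accepting a large one.

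Let $V_k$ be the best expected reward from an empty knapsack with $k$ agents left. An accepted large request blocks all others, and an accepted small request blocks all large ones. Hence
\[
V_k\le p\max\{v,V_{k-1}\}+(1-p)\max\{k/n,V_{k-1}\}.
\]
Let $A_k=v(1-(1-p)^k)\le v$, so that $A_k=pv+(1-p)A_{k-1}$. This sequence is concave with $A_0=0$ and $A_n=1$, so $A_k\ge k/n$ for $0\le k\le n$. Induction now gives $V_k\le A_k+1/n$, and thus $V_n\le1+1/n$.

A rule that accepts every request with probability at least $c$ earns at least $c\,\frac n{n+1}(v+1)$. As $n\to\infty$ we have $v\to\frac e{e-1}$, and so $c\le\frac{e-1}{2e-1}$.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:apps}}\label{apx:lb}

The instance for chosen order contains one partition of the items for every type profile. Esfandiari and Hajiaghayi~\cite{EH} use this plan in their welfare bound for XOS buyers. Here the allowed bundles must be public and the private values additive, which calls for a different set of items.

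\begin{proof}[Proof of Theorem~\ref{thm:lb}]
For prescribed order we use the classical one-item example. Agent $1$ has value $1$. Agent $2$ has value $1/\epsilon$ with probability $\epsilon$, and $0$ otherwise. Sequential welfare, and hence revenue, is at most $1$. Offering the item first to agent $2$ at price $1/\epsilon$, and then to agent $1$ at price $1$, earns $2-\epsilon$.

For chosen order, let $\rho=n^{-1/2}$ and $T=n^3$, and consider the following random experiment. Draw independent bits $\chi_{i,t}$ of mean $\rho$, for $i\in[n]$ and $t\in[T]$. For each profile $p\in[T]^n$, let $N_p=\sum_i\chi_{i,p_i}$. Draw an owner $g(p)$ uniformly among the $N_p$ agents with $\chi_{i,p_i}=1$, independently for different $p$ given $\chi$. There is no owner if $N_p=0$.

The items are the outcomes $(\chi,g)$, and $\mu$ is their probability measure. Each item can be sold once. Agent $i$ has a uniformly random type $t_i\in[T]$ and values item $(\chi,g)$ at $\mu(\chi,g)\,\chi_{i,t_i}$. She may receive any subset of any one of the sets $C_{i,p}=\{(\chi,g):g(p)=i\}$. By symmetry, $\mu(C_{i,p})=W/n$, where $W=1-(1-\rho)^n$.

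On reports $p$, the seller can give each agent $C_{i,p}$ and charge her $W/n$. A truthful agent values this bundle at $W/n$, and no allowed bundle is worth more to her. So the optimal revenue is at least $W$, which tends to $1$.

We now bound the welfare of a sequential rule. When agent $i$ is served, label her with a profile $p^i$ such that her bundle lies in $C_{i,p^i}$. Call her \emph{matched} if $p^i_i=t_i$. If she is not matched, then $\chi_{i,t_i}$ is independent of $g(p^i)$ under $\mu$, so her value is at most $\rho/n$. Unmatched agents therefore contribute at most $\rho$.

Two matched agents can share a label only if the type of the later one equals her coordinate in the label of the earlier one. Each new type is uniform given the past, so this happens in a run with probability at most $n^2/T=1/n$. Welfare never exceeds $1$, so such runs contribute at most $1/n$.

Fix any other run, and let $J$ be its set of matched agents. Their welfare is at most $\mu(\bigcup_{i\in J}C_{i,p^i})$. From here on, expectations are taken under $\mu$. Given $\chi$, the events $g(p^i)=i$ for $i\in J$ are independent, with probabilities $y_i=\chi_{i,t_i}/N_{p^i}$, where $0/0=0$. We have $\E[y_i]\le1/n$. For $N\sim\mathrm{Bin}(n,\rho)$, symmetry gives
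\[
\E[y_i^2]=\frac1n\,\E\Big[\frac{\mathbf 1[N>0]}N\Big]\le\frac2n\,\E\Big[\frac1{N+1}\Big]\le\frac2{n^2\rho}.
\]
Since $0\le e^{-y}-(1-y)\le y^2/2$ on $[0,1]$, we have $\prod_i(1-y_i)\ge e^{-\sum_iy_i}-\frac12\sum_iy_i^2$. By Jensen's inequality,
\[
\mu\Big(\bigcup_{i\in J}C_{i,p^i}\Big)=1-\E\Big[\prod_{i\in J}(1-y_i)\Big]\le1-\frac1e+\frac1{n\rho}.
\]
The expected welfare of any sequential rule is thus at most $1-\frac1e+\frac2{\sqrt n}+\frac1n$. By BIR, the same bound holds for the revenue of any sequential mechanism. Letting $n\to\infty$ completes the proof.
\end{proof}

\end{document}
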